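# The birthday problem is the exact worst case for envy-free division under random renaming

Claude

*Autonomous unpublished manuscript*

## Abstract

In the random renaming model, each of $n$ agents has an arbitrary valuation on the subsets of $m$ items, and the items are permuted independently at random for each agent. When $n\mid m$, envy-free allocations were known to exist with high probability for $m=\omega(n^{360})$, while $m=\omega(n^2)$ was known to be necessary. We close this gap and find the worst case exactly. There is an absolute constant $K$ such that, for $m\ge Kn^2/\ln n$, an envy-free allocation exists with probability at least $\prod_{j<n}(1-j/m)$. Equality holds when each agent wants a single item. The method also gives the threshold for a fixed number of equal-sized groups. It further shows that EFX allocations exist with high probability for any fixed number of agents with arbitrary monotone valuations.

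## 1. Introduction

Agent $i$ has a base valuation $v_i:2^{[m]}\to\mathbb R$, on which we make no assumption. Permutations $\pi_i\in S_m$ are drawn independently and uniformly, and agent $i$ values a bundle $B$ at $v_i(\pi_i^{-1}B)$. An *allocation* partitions all the items into one bundle per agent. It is *envy-free* if every agent weakly prefers her own bundle to every other bundle.

Let $p(n,m)$ be the minimum, over all base valuations, of the probability that an envy-free allocation exists. The valuations $v_i(B)=|B|$ show that $p(n,m)=0$ unless $n\mid m$.

### Previous results

Benadè, Halpern, Psomas and Verma [2] introduced the model. They proved that $p(2,m)\ge 1-2/(m+2)$ for even $m$. For *order-consistent* valuations, a class containing the nonnegative additive ones, they proved existence with high probability when $n\mid m$ and $m=\omega(n^2)$.

They also observed a birthday obstruction. If $v_i(B)=\mathbf 1[1\in B]$ for all $i$, an envy-free allocation exists exactly when the items $\pi_i(1)$ are distinct. Writing $(m)_n=m(m-1)\cdots(m-n+1)$, this gives
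$$p(n,m)\le \frac{(m)_n}{m^n}.\tag{1}$$

Their main open question concerned arbitrary valuations with $n\ge3$. Manurangsi [8] recently answered it by proving
$$p(n,m)\ge 1-O(n^2/m^{1/180})\qquad(n\mid m).$$
This gives existence with high probability for $m=\omega(n^{360})$. He posed the problem of closing the gap to $n^2$.

### New results

**Theorem 1.** There is an absolute constant $K$ such that, whenever $n\ge 2$, $n\mid m$ and $m\ge Kn^2/\ln n$,
$$p(n,m)=\prod_{j=1}^{n-1}\Bigl(1-\frac jm\Bigr).$$

For large $n$, this range contains the whole transition window $m=\Theta(n^2)$.

**Corollary 2.** Uniformly over $n\ge2$ dividing $m$, we have $1-p(n,m)=\Theta(\min\{1,n^2/m\})$, and $p(n,m)=e^{-n^2/(2m)}+o(1)$ as $m\to\infty$.

*Proof.* In the range of Theorem 1 these are the standard birthday estimates. Outside it, $n^2/m>(\ln n)/K$. Then (1) bounds $1-p(n,m)$ away from zero. Moreover, $m\to\infty$ forces $n^2/m\to\infty$, so both $p(n,m)$ and $e^{-n^2/(2m)}$ tend to zero. ∎

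Next suppose that $N$ agents are split into $n$ groups, and that the members of a group share one bundle, as in [9]. Envy-freeness now means that every agent weakly prefers her group's bundle to every other bundle.

**Theorem 3.** For $n\ge2$ groups, $n\mid m$ and arbitrary base valuations, an envy-free allocation exists with probability $1-O(n^4N^2/m)$. If two groups have at least $s$ members each, the failure probability can be at least $s^2/(s^2+m)$. Hence the threshold for a fixed number of equal-sized groups is $m\asymp N^2$.

An allocation is *EFX* if no agent prefers to her own bundle a set obtained by deleting one item from another agent's bundle. EFX allocations need not exist for monotone valuations [1, 7]. Under random renaming, they were known to exist with high probability for order-consistent valuations [2].

**Theorem 4.** Fix $n$. For all large $m$, whether or not divisible by $n$, and all monotone base valuations, an EFX allocation exists with probability at least $1-(\ln m)^{O_n(1)}/m$.

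The proofs are nonconstructive. We do not determine $p(n,m)$ exactly for $m<Kn^2/\ln n$.

### Method

We use a counting argument. For a fixed partition, the agents choose their favourite bundles independently, and each agent's choice probabilities sum to one. Manurangsi and Suksompong [9, Theorem 3] also used this, to bound the expected number of envy-free allocations and prove non-existence.

Under random renaming, the same observation gives the expected number of balanced partitions on which all choices differ, exactly and for arbitrary valuations. We bound the second moment of this count. Manurangsi [8] also uses a second moment, but he counts allocations with a stronger property within a pruned family.

Keeping the full count lets us decompose it into representations of $S_m$. The terms of degree at most one in each agent sum exactly to an average of birthday quantities. Weight that an agent places on higher degrees removes more from that sum than it adds to the remaining terms.

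## 2. Framework

Let $m=nq$. Let $\Omega$ be the set of maps $x:[m]\to[n]$ whose bundles $x^{-1}(a)$ all have size $q$. The group $S_m$ acts on $\Omega$ by $\pi x=x\circ\pi^{-1}$, and $H_x$ denotes the stabilizer of $x$. Expectations over finite sets are uniform, and all $L^2$ spaces are real.

We use standard facts about representations of $S_m$, as found in [11]. The irreducible representations $V_\lambda$ are indexed by partitions $\lambda$ of $m$. They are real orthogonal and absolutely irreducible. The *degree* of $\lambda$ is $d(\lambda)=m-\lambda_1$. Degree zero is the trivial representation, and degree one is
$$V=\Bigl\{z\in\mathbb R^m:\sum_u z_u=0\Bigr\}.$$

Let $P_x^\lambda$ be the orthogonal projection of $V_\lambda$ onto its $H_x$-invariant vectors. On $V$ we call this projection $p_x$. It replaces each coordinate by the average over its bundle.

For a tuple $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^k)$, put
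$$\theta(\boldsymbol\lambda)=\bigl\|\mathbb E_x\,P_x^{\lambda^1}\otimes\cdots\otimes P_x^{\lambda^k}\bigr\|,$$
where the norm is the operator norm. Since $0\preceq P^\lambda_x\preceq I$, we have $\theta\le1$, and deleting entries of the tuple cannot decrease $\theta$.

For $G\in L^2(\Omega^k)$, define the random variable
$$Z_G(\pi_1,\dots,\pi_k)=\mathbb E_x\,G(\pi_1^{-1}x,\dots,\pi_k^{-1}x).$$
Let $G^{\boldsymbol\lambda}$ denote the isotypic components of $G$ under $S_m^k$.

**Lemma 5.** The variables $Z_{G^{\boldsymbol\lambda}}$ are pairwise orthogonal, and
$$\mathbb E\,Z_{G^{\boldsymbol\lambda}}^2\le\theta(\boldsymbol\lambda)\,\|G^{\boldsymbol\lambda}\|^2.$$

*Proof.* Fix $y\in\Omega$ and put $\widetilde G(\pi_1,\dots,\pi_k)=G(\pi_1^{-1}y,\dots,\pi_k^{-1}y)$. The map $G\mapsto\widetilde G$ is an isometry into $L^2(S_m^k)$ and is equivariant for right translation. The isotypic components for left and right translation coincide, because the irreducible representations are self-dual.

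Let $P_x$ be the average of left translations by $H_x^k$. Let $D$ be the average of left translations by the diagonal copy of $S_m$. Both are orthogonal projections preserving the isotypic components, and
$$P_y\widetilde G=\widetilde G,\qquad Z_G=D\widetilde G.$$
This proves orthogonality.

Diagonal translations fix $D$ and conjugate $P_y$ to every $P_x$. Hence $DP_yD=D(\mathbb E_xP_x)D$. On the $\boldsymbol\lambda$-component, it follows that $\|DP_y\|^2=\|DP_yD\|\le\theta(\boldsymbol\lambda)$. ∎

Let $\theta_r$ be the supremum of $\theta(\boldsymbol\lambda)$ over tuples of any length with $\sum_i d(\lambda^i)\ge r$. Throughout, put
$$L=q\ln n.$$

**Proposition 6.** There is an absolute constant $C_0$ such that, if $q\ge\ln n$, then for every integer $r\ge1$,
$$\theta_r\le n^{1/4}\,(C_0r/L)^{r/2}.$$

## 3. Proof of Proposition 6

We use two elementary inequalities:
$$t^{r/2}\le r^{r/2}e^t\quad(t\ge0),\qquad (b)_j\ge(b/e)^j\quad(0\le j\le b).\tag{2}$$
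The second holds because the geometric mean of the $j$ largest factors of $b!$ is at least $(b!)^{1/b}\ge b/e$.

### 3.1 Tensor powers of the degree-one representation

**Lemma 7.** There is an absolute constant $\varepsilon>0$ such that, if $q\ge\ln n$, then for all $r\ge1$,
$$\|\mathbb E_x\,p_x^{\otimes r}\|\le\eta:=n^{1/4}\bigl(r/(\varepsilon L)\bigr)^{r/2}.$$

*Proof.* We first show that
$$\mathbb E_x\|p_xz\|^r\le\eta\quad\text{for every unit }z\in V\text{ with }\max_u|z_u|\le q^{-1/2}.\tag{3}$$
Put $Y_a=\sum_{u:x(u)=a}z_u$, so that $q\|p_xz\|^2=\sum_aY_a^2$.

Let $\xi=\sqrt q\,z_u$ for a uniformly random item $u$. Then $\mathbb E\xi=0$, $\mathbb E\xi^2=1/n$ and $|\xi|\le1$. The function $\psi(s)=\ln\mathbb Ee^{s\xi}$ therefore satisfies
$$0\le\psi(s)\le\min\Bigl\{|s|,\frac{s^2e^{|s|}}{2n}\Bigr\}\le\frac{2s^2}{\ln n}.\tag{4}$$
For the last inequality, use the first term of the minimum when $|s|\ge\frac12\ln n$, and the second otherwise.

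A single bundle is a uniformly random $q$-subset. Maclaurin's inequality, applied to the numbers $e^{sz_u}$, gives $\mathbb Ee^{sY_1}\le\exp(q\psi(s/\sqrt q))$.

Let $0<\tau\le\frac18\ln n$, so that also $\tau\le q$. Let $\gamma$ be an independent standard Gaussian, and put $X=q\psi(\gamma\sqrt{\tau/q})$. By (4),
$$0\le X\le\gamma^2/4\qquad\text{and}\qquad X\le\frac{\tau\gamma^2e^{|\gamma|}}{2n}.$$
Consequently
$$\mathbb Ee^{\tau Y_1^2/2}=\mathbb Ee^{\gamma\sqrt\tau\,Y_1}\le\mathbb Ee^X\le1+\mathbb E[Xe^X]\le1+\frac{C_1\tau}{n},$$
where $C_1=\frac12\mathbb E[\gamma^2e^{|\gamma|+\gamma^2/4}]<\infty$.

The entries of a uniformly permuted list of real numbers are negatively associated [6]. In particular, $\mathbb E\prod_aF_a\le\prod_a\mathbb EF_a$ for nonnegative functions $F_a$ of disjoint blocks of entries, if they are all nondecreasing or all nonincreasing. Apply Cauchy–Schwarz, and then use this fact separately for the positive and negative parts $Y_a^\pm$:
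$$\mathbb Ee^{\frac\tau4\sum_aY_a^2}\le\Bigl(\mathbb E\prod_ae^{\frac\tau2(Y_a^+)^2}\Bigr)^{1/2}\Bigl(\mathbb E\prod_ae^{\frac\tau2(Y_a^-)^2}\Bigr)^{1/2}\le\bigl(\mathbb Ee^{\tau Y_1^2/2}\bigr)^n\le e^{C_1\tau}.$$
Take $\varepsilon=\min\{1/32,1/(16C_1)\}$ and $\tau=4\varepsilon\ln n$. Then $\mathbb E\exp(\varepsilon L\|p_xz\|^2)\le n^{1/4}$, and (3) follows from (2).

Every unit vector in the range of some $p_y$ is constant on blocks of size $q$, so it satisfies the hypothesis of (3). Let $x_0,\dots,x_\ell\in\Omega$ be independent and uniform. Successive conditioning gives
$$\mathbb E\|p_{x_\ell}\cdots p_{x_0}z\|^r\le\eta^\ell$$
for every unit $z\in V$.

The operator $M=\mathbb E_xp_x^{\otimes r}$ is symmetric. With $(e_j)$ an orthonormal basis of $V$,
$$\|M\|^{\ell+1}=\bigl\|\mathbb E(p_{x_\ell}\cdots p_{x_0})^{\otimes r}\bigr\|\le\mathbb E\|p_{x_\ell}\cdots p_{x_0}\|^r\le m^r\sum_j\mathbb E\|p_{x_\ell}\cdots p_{x_0}e_j\|^r\le m^{r+1}\eta^\ell.$$
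Take $(\ell+1)$-th roots and let $\ell\to\infty$. ∎

### 3.2 Reduction to degree one

**Lemma 8.** If $d=d(\lambda)\ge1$, there is an isometry $J:V_\lambda\to V^{\otimes d}$ such that $P_x^\lambda\preceq e^dJ^*p_x^{\otimes d}J$ for every $x\in\Omega$.

*Proof.* Let $M_j\subseteq(\mathbb R^m)^{\otimes j}$ consist of the functions on $[m]^j$ supported on tuples with distinct entries. By Young's rule, $V_\lambda$ occurs in $M_j$ if and only if $d(\lambda)\le j$. Identify $V_\lambda$ isometrically with a copy inside $M_d$.

Summing over any one coordinate is an equivariant map $M_d\to M_{d-1}$, so it vanishes on $V_\lambda$. Thus $V_\lambda\subseteq V^{\otimes d}$. Let $J$ be this inclusion.

For $\mathbf a\in[n]^d$, let $O_{\mathbf a}$ be the set of tuples $\mathbf u$ with distinct entries and $x(u_t)=a_t$ for all $t$. The nonempty sets $O_{\mathbf a}$ are the $H_x$-orbits on such tuples. If label $b$ occurs $d_b$ times in $\mathbf a$, a nonempty $O_{\mathbf a}$ has size $\prod_b(q)_{d_b}\ge(q/e)^d$. Hence, for $F\in V_\lambda$,
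$$\|P_x^\lambda F\|^2=\sum_{\mathbf a:O_{\mathbf a}\ne\emptyset}\frac{\bigl(\sum_{\mathbf u\in O_{\mathbf a}}F(\mathbf u)\bigr)^2}{|O_{\mathbf a}|}\le\frac{e^d}{q^d}\sum_{\mathbf a}\Bigl(\sum_{\mathbf u\in O_{\mathbf a}}F(\mathbf u)\Bigr)^2=e^d\|p_x^{\otimes d}F\|^2.$$
The last equality uses that $F$ vanishes on tuples with a repeated entry. ∎

### 3.3 A single representation of large degree

**Lemma 9.** Let $C_2=9e^3$. If $d(\lambda)\ge r\ge1$, then
$$\|\mathbb E_xP_x^\lambda\|\le\bigl(C_2(n+r)/m\bigr)^r.$$

*Proof.* Put $\ell=n+r$ and $d=d(\lambda)$. We may assume $C_2\ell\le m$, since otherwise the bound exceeds one.

By Schur's lemma, $\mathbb E_xP_x^\lambda$ is the scalar $\kappa_\lambda/\dim V_\lambda$, where $\kappa_\lambda$ is the rank of $P_x^\lambda$. By Young's rule, $\kappa_\lambda$ counts the semistandard tableaux of shape $\lambda$ in which each $a\in[n]$ occurs $|x^{-1}(a)|$ times. We may therefore assume that $\lambda$ has at most $n$ rows.

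By the hook-content formula, the number of semistandard tableaux of a shape $\nu$ with entries in $[n]$ is
$$\frac{\dim V_\nu}{|\nu|!}\prod_{\square\in\nu}(n+c(\square)).\tag{5}$$
Here $c(\square)$ is the column index minus the row index of the cell.

*Case 1: $d\le2\ell$.* Let $\nu$ be $\lambda$ with its first row removed. A tableau counted by $\kappa_\lambda$ is determined by its restriction to $\nu$. So (5) gives $\kappa_\lambda\le(n+d)^d\dim V_\nu/d!$.

We also have $\dim V_\lambda\ge\binom{m-d}{d}\dim V_\nu$. Indeed, we obtain standard tableaux of shape $\lambda$ by starting the first row with $1,\dots,d$, filling $\nu$ in any standard way with any $d$ of the other numbers, and completing the first row. Thus
$$\frac{\kappa_\lambda}{\dim V_\lambda}\le\Bigl(\frac{n+d}{m-2d}\Bigr)^d\le\Bigl(\frac{6\ell}m\Bigr)^d\le\Bigl(\frac{C_2\ell}m\Bigr)^r.$$

*Case 2: $d>s:=2\ell$.* The partition $(m-s,s)$ dominates $\lambda$, so it is reached from $\lambda$ by moving cells to higher rows, one at a time. Each move increases $\prod(n+c(\square))$, whose factors are all positive. By (5) and (2),
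$$\frac{\kappa_\lambda}{\dim V_\lambda}\le\frac{n(n+1)\cdots(n+m-s-1)\,(n+s)^s}{m!}=\binom{m-s+n-1}{n-1}\frac{(n+s)^s}{(m)_s}\le\binom m\ell\Bigl(\frac{3e\ell}m\Bigr)^{2\ell}.$$
Since $\binom m\ell\le(em/\ell)^\ell$, this is at most $(C_2\ell/m)^\ell\le(C_2\ell/m)^r$. ∎

### 3.4 Completing the proof

Consider a tuple $\boldsymbol\lambda$ of total degree at least $r$.

Suppose first that some entry has degree at least $r$. Delete all other entries. Lemma 9 and $\theta\le1$ give
$$\theta(\boldsymbol\lambda)\le\bigl(C_2(n+r)/m\bigr)^{r/2}\le(2C_2)^{r/2}\max\{q^{-r/2},(r/m)^{r/2}\}.$$
We have $r/m\le r/L$. Also, (2) with $t=\frac14\ln n$ gives $q^{-r/2}\le n^{1/4}(4r/L)^{r/2}$. Hence $\theta(\boldsymbol\lambda)\le n^{1/4}(8C_2r/L)^{r/2}$.

Otherwise every entry has degree less than $r$. Keep a subtuple of nontrivial entries whose total degree $d$ lies in $[r,2r)$. Tensor products preserve the order on positive semidefinite operators, so Lemmas 8 and 7 give
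$$\theta(\boldsymbol\lambda)\le e^d\|\mathbb E_xp_x^{\otimes d}\|\le e^{2r}\|\mathbb E_xp_x^{\otimes r}\|\le n^{1/4}\bigl(e^4r/(\varepsilon L)\bigr)^{r/2}.$$
Proposition 6 follows with $C_0=\max\{8C_2,e^4/\varepsilon\}$. ∎

## 4. Proof of Theorem 1

The upper bound is (1). The hypothesis on $m$ says that $L\ge Kn$. For $K\ge1$ this implies $q\ge\ln n$, so Proposition 6 applies.

Break ties in each $v_i$ by a fixed order on the $q$-subsets. Let $c_i(x)\in[n]$ be the label of the best bundle of $x$ under $v_i$. Then
$$c_i(\sigma\circ x)=\sigma(c_i(x))\qquad(\sigma\in S_n).\tag{6}$$
In particular, $c_i(x)$ is uniform when $x$ is uniform.

Define
$$h(a_1,\dots,a_n)=\frac{n^n}{n!}\mathbf 1[a_1,\dots,a_n\text{ are distinct}]$$
and
$$G(x_1,\dots,x_n)=h(c_1(x_1),\dots,c_n(x_n)).$$
Put $Z=Z_G$. For fixed $x$, the choices $c_i(\pi_i^{-1}x)$ are independent and uniform, so $\mathbb EZ=1$.

If $Z>0$, the agents choose distinct bundles in some partition, which gives an envy-free allocation. By Cauchy–Schwarz, $\Pr[Z>0]\ge1/\mathbb EZ^2$. Writing $B_a=m^a/(m)_a$, it therefore suffices to prove that $\mathbb EZ^2\le B_n$.

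### Step 1: Expanding $h$

Let $W\subseteq L^2([n])$ be the space of mean-zero functions. Write the orthogonal decomposition $h=\sum_{S\subseteq[n]}h_S$, where $h_S\in W^{\otimes S}$ depends only on the coordinates in $S$. By symmetry, $\|h_S\|$ depends only on $|S|$.

Put $w_k=\sum_{|S|=k}\|h_S\|^2$. We claim that
$$w_1=0,\qquad w_k\le(4en/k)^{k/2}\quad(2\le k\le n).\tag{7}$$
Related expansions are used by Han and Niles-Weed [5] for permutation mixtures.

The function $h$ is the density of a uniform permutation. Its one-coordinate marginals are uniform, so $w_1=0$.

For $0<\rho\le\frac12$, consider the operator on $L^2([n])$ that fixes constants and multiplies $W$ by $\rho$. Its kernel is $1-\rho+\rho n\mathbf 1[a=b]$. Evaluating the quadratic form of its $n$-th tensor power at $h$ gives
$$\sum_kw_k\rho^k=\mathbb E_{\sigma\in S_n}\prod_{i=1}^n\bigl(1-\rho+\rho n\mathbf 1[\sigma(i)=i]\bigr)=\sum_{j=0}^n\frac{(\rho n)^j(1-\rho)^{n-j}}{j!}.$$
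The right side is at most $(1-\rho)^ne^{\rho n/(1-\rho)}\le e^{2n\rho^2}$. Taking $\rho=\sqrt{k/(4n)}$ proves (7).

### Step 2: The degree-one part of an agent

For $\varphi\in W$, the function $\varphi\circ c_i$ has mean zero and norm $\|\varphi\|$. Write
$$\varphi\circ c_i=\Lambda_i\varphi+R_i\varphi,$$
where $\Lambda_i\varphi$ has degree one and $R_i\varphi$ has only components of degree at least two.

Consider the linear map $V\otimes W\to L^2(\Omega)$ sending $z\otimes\varphi$ to the function $x\mapsto\sum_uz_u\varphi(x(u))$. It is nonzero and $S_m\times S_n$-equivariant, so it is injective by irreducibility. The multiplicity of $V$ in $L^2(\Omega)$ is $\operatorname{rank}p_x=n-1$. The image is therefore the entire degree-one component.

By (6), $\Lambda_i$ is $S_n$-equivariant. Schur's lemma now gives a vector $z^i\in V$ such that
$$(\Lambda_i\varphi)(x)=\sum_uz^i_u\,\varphi(x(u))\qquad\text{for all }\varphi\in W.$$

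Set $\alpha_i=m\|z^i\|^2/(m-1)$. A uniformly permuted copy of $z^i$ has second-moment matrix equal to $\|z^i\|^2/(m-1)$ times the projection onto $V$. Since $\varphi\circ x\in V$, for all $\varphi,\varphi'\in W$ and $x,y\in\Omega$ we get
$$\mathbb E_\pi\bigl[(\Lambda_i\varphi)(\pi^{-1}x)\,(\Lambda_i\varphi')(\pi^{-1}y)\bigr]=\frac{\alpha_i}m\sum_u\varphi(x(u))\varphi'(y(u)).\tag{8}$$
Taking $x=y$ shows that $\Lambda_i^*\Lambda_i=\alpha_iI$. Hence $R_i^*R_i=(1-\alpha_i)I$, and $0\le\alpha_i\le1$. Write
$$\alpha^S=\prod_{i\in S}\alpha_i,\qquad\delta=\sum_{i=1}^n(1-\alpha_i).$$

For $T\subseteq S$, obtain $G_{S,T}$ from $h_S$ by applying $R_i$ in the coordinates of $T$ and $\Lambda_i$ in those of $S\setminus T$. Then $G=\sum_{T\subseteq S}G_{S,T}$, and
$$\|G_{S,T}\|^2=\|h_S\|^2\,\alpha^{S\setminus T}\prod_{i\in T}(1-\alpha_i).\tag{9}$$
Different pairs $(S,T)$ involve disjoint sets of isotypic components. Lemma 5 therefore gives
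$$\mathbb EZ^2=\sum_S\mathbb EZ_{G_{S,\emptyset}}^2+\sum_S\sum_{\emptyset\ne T\subseteq S}\mathbb EZ_{G_{S,T}}^2=:\Sigma_1+\Sigma_2.$$

### Step 3: Evaluating $\Sigma_1$

Expand $h_S$ in a product basis of $W^{\otimes S}$. Independence of the $\pi_i$ and (8) give
$$\mathbb EZ_{G_{S,\emptyset}}^2=\alpha^Sb_S,$$
where $b_S$ does not depend on the valuations.

To evaluate these numbers, consider the single-item valuations, for which $c_i(x)=x(1)$. Here $\varphi(x(1))=\sum_u(\mathbf 1[u=1]-1/m)\varphi(x(u))$ for $\varphi\in W$. So $R_i=0$ and $\alpha_i=1$.

For $A\subseteq[n]$, the function $\sum_{S\subseteq A}h_S$ is the marginal of $h$ on $A$. It is a multiple of the indicator that the coordinates in $A$ are distinct. The corresponding variable $\sum_{S\subseteq A}Z_{G_{S,\emptyset}}$ is thus a constant multiple of the indicator that the items $\pi_i(1)$, $i\in A$, are distinct. This event has probability $1/B_{|A|}$, and the variable has mean one. Its second moment is therefore
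$$\sum_{S\subseteq A}b_S=B_{|A|}.$$

Return to arbitrary valuations. Let $A$ be a random set containing each $i$ independently with probability $\alpha_i$. Then
$$\Sigma_1=\sum_S\alpha^Sb_S=\mathbb E\,B_{|A|}.$$
Since $B_{j+1}-B_j=jB_j/(m-j)\ge j/m$, for $0\le a\le n$ we have
$$B_n-B_a\ge\frac{(n-a)(n+a-1)}{2m}\ge\frac{n-a}{4q}.$$
As $\mathbb E(n-|A|)=\delta$, it follows that
$$\Sigma_1\le B_n-\frac{\delta}{4q}.\tag{10}$$

### Step 4: Bounding $\Sigma_2$

If $T\ne\emptyset$, every component of $G_{S,T}$ has total degree at least $|S|+1$. By (9),
$$\sum_{\emptyset\ne T\subseteq S}\|G_{S,T}\|^2=(1-\alpha^S)\|h_S\|^2\le\|h_S\|^2\sum_{i\in S}(1-\alpha_i).$$
Each $i$ lies in a fraction $k/n$ of the $k$-subsets of $[n]$. Using Lemma 5, Proposition 6, (7) and $k+1\le2k$, we get
$$\Sigma_2\le\delta\sum_{k=2}^n\frac kn\,w_k\,\theta_{k+1}\le\delta\,n^{-3/4}\Bigl(\frac{2C_0}L\Bigr)^{1/2}\sum_{k\ge2}k^{3/2}\Bigl(\frac{8eC_0n}L\Bigr)^{k/2}.$$
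If $K\ge32eC_0$, the last series is $O(n/L)$. Thus, for an absolute constant $C_3$ independent of $K$,
$$\Sigma_2\le\frac{C_3\,\delta\,n^{1/4}}{L^{3/2}}\le\frac\delta q\cdot\frac{C_3\,n^{1/4}}{\sqrt{Kn}\,\ln n}\le\frac{\delta}{8q},$$
provided $K$ is a sufficiently large absolute constant.

Together with (10), this gives
$$\mathbb EZ^2\le B_n-\frac\delta{8q}\le B_n,$$
which proves Theorem 1. ∎

## 5. Proof of Theorem 3

Let $g(i)\in[n]$ be the group of agent $i$, and define $c_i$ as before. Put $f_i=n\mathbf 1[c_i=g(i)]$ and $Z=Z_{f_1\otimes\cdots\otimes f_N}$. Then $\mathbb EZ=1$, and $Z>0$ implies that an envy-free allocation exists.

We may assume $m\ge Cn^4N^2$ for a large absolute constant $C$, since otherwise the claimed bound is trivial. In particular, $q\ge\ln n$.

Expand each $f_i$ as $1+(f_i-1)$, where $\|f_i-1\|^2=n-1$. A term with exactly one nonconstant factor contributes zero to $Z$. A term with $k$ nonconstant factors has total degree at least $k$. Chebyshev's inequality, Lemma 5 and Proposition 6 give
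$$\Pr[Z=0]\le\operatorname{Var}Z\le\sum_{k\ge2}\binom Nkn^k\theta_k\le n^{1/4}\sum_{k\ge2}\Bigl(\frac{e^2C_0n^2N^2}L\Bigr)^{k/2}=O\Bigl(\frac{n^4N^2}m\Bigr).$$

For the lower bound, use single-item valuations and select $s$ agents from each of two groups. The $s^2$ events $\pi_i(1)=\pi_j(1)$, for selected agents in different groups, are pairwise independent and each has probability $1/m$. By the second moment inequality, at least one occurs with probability at least $s^2/(s^2+m)$. Any one of them rules out envy-freeness. ∎

## 6. Proof of Theorem 4

EFX allocations always exist for two monotone agents [10], so let $n\ge3$. Put $q=\lfloor m/n\rfloor$ and fix bundle sizes $q_a\in\{q,q+1\}$ summing to $m$. In this section, $\Omega$ is the set of allocations with these sizes. The proofs of Lemmas 5 and 9 did not use equality of the bundle sizes, so both lemmas still hold.

We use two known results.

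**(A)** (Manurangsi [8, Section 3].) Suppose $m\ge3q$, and let $\mathcal T$ contain a fraction $\beta\in(0,1)$ of the $q$-subsets of $[m]$. A uniformly random pair of disjoint $q$-subsets has both members in $\mathcal T$ with probability at most $5\beta^{19/18}$.

**(B)** (Filmus, O'Donnell and Wu [4, Theorem 1 and Section 2.2], with [3].) Let $\Delta$ be the identity minus the average of all transpositions, acting on $L^2(\Omega)$. For $p\ge2$, we have $\|e^{-t\Delta}f\|_2\le\|f\|_{p/(p-1)}$ whenever
$$t\ge\frac{m\ln(p-1)}4\sum_a\log_2(4m/q_a).$$

**Each agent accepts a polynomial fraction of allocations.** We adapt the top-tier construction of [8]. Let $\mathcal T$ consist of the $\lceil m^{-19}\binom mq\rceil$ best $q$-subsets under $v_i$, with ties broken arbitrarily. For large $m$, its density $\beta$ lies in $[m^{-19},2m^{-19}]$.

Let $F_i\subseteq\Omega$ be the set of allocations in which bundle $i$ contains a member of $\mathcal T$ and no other bundle does. Such an allocation satisfies the EFX condition for $v_i$. Indeed, after deleting an item, any other bundle is contained in a $q$-set outside $\mathcal T$, and $v_i$ is monotone.

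Take a uniform allocation, and choose a uniform $q$-subset $U_a$ of each bundle $a$. For $j\ne i$, the pair $(U_i,U_j)$ is a uniform disjoint pair. If bundle $j$ contains a member of $\mathcal T$, then $U_j\in\mathcal T$ with conditional probability at least $1/(q+1)$. By (A) and a union bound, the density $\mu_i$ of $F_i$ satisfies
$$\mu_i\ge\beta-5(n-1)(q+1)\beta^{19/18}\ge m^{-20}$$
for large $m$.

**Low-degree components are small.** Put $f_i=\mathbf 1_{F_i}/\mu_i$, so that $\mathbb Ef_i=1$ and $\|f_i\|_2^2\le m^{20}$. By Frobenius's formula, $\Delta$ acts on the $\lambda$-component as the scalar
$$1-\binom m2^{-1}\sum_{\square\in\lambda}c(\square)\le\frac{2d(\lambda)}{m-1}.$$
The inequality holds because, for a given first row, the hook shape minimizes the sum.

Apply (B) with $p=\ln m$ and $t=O_n(m\ln\ln m)$. Since $\|f_i\|_{p/(p-1)}=\mu_i^{-1/p}\le e^{20}$, we obtain
$$\|f_i^\lambda\|_2\le e^{20}(\ln m)^{O_n(d(\lambda))}.\tag{11}$$

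**The variance.** Let $Z=Z_{f_1\otimes\cdots\otimes f_n}$. Then $\mathbb EZ=1$, and $Z>0$ implies that an EFX allocation exists. By Lemma 5,
$$\operatorname{Var}Z\le\sum_{\boldsymbol\lambda}\theta(\boldsymbol\lambda)\prod_i\|f_i^{\lambda^i}\|_2^2,$$
where the sum runs over tuples with at least one nontrivial entry.

Set $r=20n+1$. By Lemma 9, the tuples with an entry of degree at least $r$ contribute at most
$$O_n(m^{-r})\prod_i\|f_i\|_2^2=O_n(1/m).$$
There are $O_n(1)$ other tuples. Each has $\theta(\boldsymbol\lambda)=O_n(1/m)$ by Lemma 9, and so contributes at most $(\ln m)^{O_n(1)}/m$ by (11). Chebyshev's inequality completes the proof. ∎
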